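\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\sqrt{\mathrm M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fE}{\mathfrak E}
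\newcommand{\fD}{\mathfrak D}
\newcommand{\ba}{\mathbf a}
\newcommand{\pa}{\partial^{\mathbf a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sharp NSFP limit of VPB for large data]{Sharp incompressible Navier-Stokes-Poisson limit of the Vlasov-Poisson-Boltzmann equations with large, ill-prepared and uncertain data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-species Vlasov-Poisson-Boltzmann system on the three-dimensional torus in the diffusive scaling. The initial fluctuation lies in $H^s$, $s\ge4$, and need be neither small nor well prepared. For small Knudsen number $\eps$, the solution exists as long as the strong solution of the incompressible Navier-Stokes-Fourier-Poisson system does. It is the sum of this solution, a field of plasma waves, a kinetic initial layer, and an error $O(\eps e^{-\lambda t})$ in $H^{s-2}$. The order $\eps$ is optimal whenever the fluid part of the datum is nonzero. The wave amplitudes solve explicit finite-dimensional linear systems. With random data and collision kernels, the same estimate holds for derivatives in the random variables up to order $s-2$. This improves the rate $\sqrt{\eps|\ln\eps|}$ obtained by Jiang and Zhang for small, well-prepared, deterministic data.
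\end{abstract}
\maketitle

\section{Introduction}

\subsection{Vlasov-Poisson-Boltzmann system}
A rarefied gas of electrons moving through a fixed uniform background of ions is modelled by the one-species Vlasov-Poisson-Boltzmann (VPB) system. In the diffusive scaling, with Knudsen number $\eps$, it reads
\begin{equation}\label{vpb}
\begin{cases}
\eps\partial_tf_\eps+v\cdot\nabla_xf_\eps+\eps\nabla_x\phi_\eps\cdot\nabla_vf_\eps=\frac1\eps Q(f_\eps,f_\eps),\\[1mm]
\eps\Delta_x\phi_\eps=\int_{\R^3}f_\eps\dd v-1 .
\end{cases}
\end{equation}
Here $v\in\R^3$ and $x\in\T=(\R/2\pi\mathbb Z)^3$, and $\T$ is given total measure one. The collision operator is
\[
Q(f,g)=\int_{\R^3\times\mathbb S^2}|v-v_*|\,b\Big(n\cdot\frac{v-v_*}{|v-v_*|},z\Big)\big(f(v_*')g(v')-f(v_*)g(v)\big)\dd n\dd v_*,
\]
with $v'=v-[(v-v_*)\cdot n]n$ and $v_*'=v_*+[(v-v_*)\cdot n]n$. The parameter $z$ describes uncertainty, and $b(\xi)=|\xi|$ gives hard spheres. The reference equilibrium is $\mathrm M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Global classical solutions near $\mathrm M$, for $\eps=1$, were constructed by Guo \cite{Guo02}.

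We have two aims. The first is to describe the fluctuation $(f_\eps-\mathrm M)/\eps$ up to an error of the optimal order, for data that may be large and ill prepared. The second is to do the same for its derivatives in $z$.

\subsection{Incompressible NSFP limit}
The formal limit of \eqref{vpb} (see \cite{ASR}) is the incompressible Navier-Stokes-Fourier-Poisson (NSFP) system
\begin{equation}\label{nsfp}
\begin{cases}
\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla P=\rho\nabla\theta,\\
\partial_t(\frac32\theta-\rho)+u\cdot\nabla(\frac32\theta-\rho)-\frac{5\kappa}2\Delta\theta=0,\\
\dv u=0,\qquad\Delta(\rho+\theta)=\rho .
\end{cases}
\end{equation}
Earlier results on classical solutions fall into two groups.

In the first group the fluctuation is small, and one starts from bounds that are uniform in $\eps$. In $\R^3$, the limit \eqref{nsfp} was justified in this way by Guo, Jiang and Luo \cite{GJL}, and for other kernels in \cite{WZL,XZL}. Li, Yang and Zhong \cite{LYZ} obtained the rate $\eps$ in $L^\infty_xL^2_v$ for small well-prepared data in $\R^3$. They also treated small ill-prepared data, for which the oscillations disperse. See \cite{CYZ,LZ} for related models. On the torus, the closest work is that of Jiang and Zhang \cite{JZ}, who built on Briant \cite{Briant}. For small well-prepared data in $H^s$ they proved \cite[Theorem 3.5]{JZ} that the fluctuation $g_\eps$ and its limit $U$ satisfy
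\begin{equation}\label{JZrate}
\Big\|\int_0^\infty(g_\eps-U)\dd t\Big\|^2_{H^{s-2}_xL^2_v}+\int_0^\infty\|g_\eps-U\|^2_{H^{s-2}_xL^2_v}\dd t\lesssim\eps|\ln\eps| .
\end{equation}

In the second group one starts from a solution of the fluid equations. For the Boltzmann equation without a field, this was done by expansion methods in \cite{DEL,Guo06}, and Jiang and Xiong \cite{JX} included periodic acoustic waves in the expansion. Gallagher and Tristani \cite{GT} proved that the kinetic solution lives as long as the Navier-Stokes solution, whatever its size; see \cite{CGT} for rough data. Their theorem allows ill-prepared data in the whole space, but requires well-prepared data on the torus, where there is no dispersion.

Our result belongs to the second group. We remove both the smallness and the preparation from \cite{JZ}. For well-prepared data we replace the right side of \eqref{JZrate} by the optimal $\eps^2$, with the same loss of two derivatives, and the estimate is pointwise in time. For ill-prepared data, plasma waves of size one and of frequencies $\eps^{-1}\sqrt{1+\frac53|k|^2}$ are present at all times. We compute them and obtain the same rate. To our knowledge, the limit \eqref{nsfp} has not previously been justified for classical solutions of VPB with large ill-prepared periodic data, even without a rate.

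We use the filtering method of Schochet \cite{Schochet}, which Masmoudi \cite{Masmoudi} and Danchin \cite{Danchin} applied to viscous periodic flows at low Mach number. The dispersion relation above admits no three-wave resonances, so the waves obey a linear equation and their size does not affect the lifespan. This mechanism is known for rotating shallow water from Embid and Majda \cite{EM} and from Babin, Mahalov and Nicolaenko \cite{BMN}. Our energy estimate follows the macro-micro method of \cite{Guo06,GJL}, with a Fourier-side functional of the type used by Duan and Strain \cite{DS}. The new ingredients are the explicit resonant system for VPB, and a corrector cut off at frequency $1/\eps$. The cut-off matches the range in which the kinetic equation is parabolic, and so the small divisors cost no more than the two derivatives already lost in \eqref{JZrate}.

\subsection{Uncertainty quantification in the diffusive limit}
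When the data and the kernel depend on a random parameter $z$, sensitivity analysis asks for bounds on $z$-derivatives that are uniform in $\eps$. Liu and Jin \cite{LJ} obtained such bounds for small solutions of collisional kinetic equations. For VPB, Jiang and Zhang \cite{JZ} bounded one derivative in a scalar parameter for small data, and proved the random fluid limit without a rate. We obtain the rate $\eps$ for large data, for any finite number of parameters, and for $z$-derivatives up to order $s-2$.

\section{Settings on the kernels}

\subsection{Linearization around the Maxwellian}
Write $f_\eps=\mathrm M+\eps\sM g_\eps$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2_v$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2_{x,v}$. The orthogonal projection onto the collision invariants is
\[
\cP g=\Big(\rho_g+u_g\cdot v+\theta_g\frac{|v|^2-3}2\Big)\sM,\qquad g^\perp=g-\cP g,\qquad\cP_0g=\int_{\T}\cP g\dd x .
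\]
We call $G$ a \emph{fluid function} if $G=\cP G$, and identify it with its triple $(\rho,u,\theta)$. All densities $\rho_g$ below have zero mean. Put $E_g=\nabla\Delta^{-1}\rho_g$. Then \eqref{vpb} becomes
\begin{equation}\label{eq}
\partial_tg_\eps+\tfrac1\eps\cT g_\eps+\tfrac1{\eps^2}\cL g_\eps=\tfrac1\eps\Gamma(g_\eps,g_\eps)+\cN(g_\eps,g_\eps),
\end{equation}
where
\begin{gather*}
\cT g=v\cdot\nabla_xg-v\cdot E_g\sM,\qquad\cN(f,g)=E_f\cdot\big(\tfrac v2-\nabla_v\big)g,\\
\Gamma(f,g)=\frac{Q(\sM f,\sM g)+Q(\sM g,\sM f)}{2\sM},\qquad\cL g=-2\Gamma(\sM,g).
\end{gather*}
For the energy inner product
\[
(f,g)_*=(f,g)+\int_{\T}E_f\cdot E_g\dd x,
\]
the operator $\cT$ is skew-symmetric and $\cP$ is orthogonal. The norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|$. For complex functions we conjugate the second argument.

Let $A=(v\otimes v-\frac{|v|^2}3I)\sM$ and $B=v\frac{|v|^2-5}2\sM$. For a fluid function $G=(\rho,u,\theta)$, Gaussian integration gives
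\begin{equation}\label{id1}
\begin{gathered}
\cA G:=\cP\cT G=\big(\dv u,\ \nabla(\rho+\theta)-E_G,\ \tfrac23\dv u\big),\qquad(\cT G)^\perp=A:\nabla u+B\cdot\nabla\theta,\\
\cP\cT g^\perp=\big(0,\ \dv\langle g^\perp,A\rangle,\ \tfrac23\dv\langle g^\perp,B\rangle\big),\qquad\cP\cN(f,g)=\big(0,\ \rho_gE_f,\ \tfrac23u_g\cdot E_f\big).
\end{gathered}
\end{equation}
In particular $\cP\cN(f,g^\perp)=0$. We also use the classical identities \cite{BGL}
\begin{equation}\label{id2}
\cP\Gamma=0,\qquad\cP\cL=\cL\cP=0,\qquad\Gamma(G,G)=\tfrac12\cL\big(G^2/\sM\big).
\end{equation}
By \eqref{id1}, a solution $g$ of \eqref{eq} conserves $\int\rho_g\dd x$, $\int u_g\dd x$ and $\int(3\theta_g+\eps|E_g|^2)\dd x$. As in \cite{JZ}, we take the total mass, momentum and energy to be those of $\mathrm M$:
\begin{equation}\label{norm}
\cP_0g=\big(0,\,0,\,-\tfrac\eps3\|E_g\|_{L^2}^2\big).
\end{equation}
If \eqref{norm} holds initially, it holds at all times.

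The fluctuation used in \cite{JZ} is $g_\eps/\sM$, measured with the weight $\mathrm M$. The norms without $v$-derivatives are the same in the two conventions.

\subsection{Kernels and functional spaces}
Let $z$ range over a bounded open box $\mathbb I_z\subset\R^d$, and fix an integer $m\ge0$. We assume that $b(\xi,z)$ is even in $\xi\in[-1,1]$ and that, for some $c_b>0$,
\begin{equation}\label{kernel}
b(\xi,z)\ge c_b|\xi|,\qquad|\partial_z^\gamma b(\xi,z)|\le C_b\quad(|\gamma|\le m).
\end{equation}
In the deterministic case nothing depends on $z$, and $m=0$.

For $\ba=(\alpha,\beta,\gamma)$, \emph{always with $|\gamma|\le m$}, put $\pa=\partial_x^\alpha\partial_v^\beta\partial_z^\gamma$ and $[\ba]=|\beta|+|\gamma|$. Write $\ba'\prec\ba$ if $\alpha'=\alpha$, $\beta'\le\beta$, $\gamma'\le\gamma$ and $\ba'\ne\ba$. With $\nu=1+|v|$, define
\[
\|f\|_\pm=\|\nu^{\pm1/2}f\|,\qquad\|f\|_r^2=\sum_{|\ba|\le r}\|\pa f\|^2,\qquad\|f\|_{r,\pm}^2=\sum_{|\ba|\le r}\|\pa f\|_\pm^2 .
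\]
These are functions of $z$. Let $X^r$ be the space with norm $\esssup_z\|f\|_r$. In the deterministic case $X^r=H^r(\T\times\R^3)$. For functions of $(x,z)$ and any integer $r$, put
\[
|G|_r^2=\sum_{|\gamma|\le m}\|\partial_z^\gamma G\|^2_{H^{r-|\gamma|}(\T)} .
\]
For $r\ge m$ we have $|\cP f|_r\simeq\|\cP f\|_r\simeq\|\cP f\|_{r,\pm}\lesssim\|f\|_{r,-}$. All estimates below hold for almost every $z$, with constants independent of $z$ and $\eps$. A hat on a function of $x$ denotes its Fourier coefficient, and $\langle k\rangle=(1+|k|^2)^{1/2}$.

For integers $i,j\ge0$ with $i+j\ge2$, Sobolev embedding gives
\begin{equation}\label{sob}
\big\||f||g|\big\|_{L^2(\T)}\lesssim\|f\|_{H^i(\T)}\|g\|_{H^j(\T)},
\end{equation}
also for functions with values in a Hilbert space. Hence, if $\mathcal B$ is a bilinear Fourier multiplier whose symbol is bounded and independent of $z$, then
\begin{equation}\label{alg}
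|\mathcal B(f,g)|_r\lesssim|f|_r|g|_r\qquad(r\ge\max\{2,m\}).
\end{equation}
To see this, apply the Leibniz rule in $z$, replace the Fourier coefficients of each factor by their moduli, and use the Leibniz rule in $x$ together with \eqref{sob}.

\begin{lemma}\label{lem:basic}
Let $r\ge\max\{2,m\}$. Then
\begin{gather}
\|\Gamma(f,g)\|_{r,-}\lesssim\|f\|_r\|g\|_{r,+}+\|f\|_{r,+}\|g\|_r,\qquad\|\cL f\|_{r,-}\lesssim\|f\|_{r,+},\label{gam}\\
(\pa\cL f,\pa f)\ge c\|\pa f\|_+^2-C\sum_{\ba'\prec\ba}\|\partial^{\ba'}f\|_+^2-C\|\cP\pa f\|^2.\label{coer}
\end{gather}
If $f=f^\perp$, the last term of \eqref{coer} can be omitted. Moreover, for $|\ba|\le r$ and any Schwartz function $\psi(v)$,
\begin{gather}
\|\cN(f,g)\|_{r,-}\lesssim\|f\|_r\|g\|_{r+1,+},\qquad\|\cN(f,\cP g)\|_{r,-}+|\langle\cN(f,g),\psi\rangle|_r\lesssim\|f\|_r\|g\|_r,\label{N1}\\
|(\pa\cN(f,g),\pa g)|\lesssim\|f\|_r\|g\|_{r,+}^2 .\label{N2}
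\end{gather}
\end{lemma}

\begin{proof}
Take $v_*-v$ as the variable of integration in $\Gamma$ and apply the Leibniz rule. Then $\pa\Gamma(f,g)$ is a finite linear combination of terms
\[
\int|v-v_*|\,\tilde b\,\varphi(v_*)\big(f_1(v_*')f_2(v')-f_1(v_*)f_2(v)\big)\dd n\dd v_* .
\]
Here $\tilde b$ is a $z$-derivative of $b$, $\varphi$ is a derivative of $\sM$, and $f_1,f_2$ are derivatives of $f$ and $g$, in either order, of total order at most $|\ba|$. Pair this term with $h(v)$. By Cauchy-Schwarz and the change of variables $(v,v_*)\mapsto(v',v_*')$, the result is at most
\[
C\Big(\iint|v-v_*|\varphi(v_*)^2h(v)^2\Big)^{1/2}\Big(\iint|v-v_*|f_1(v_*)^2f_2(v)^2\Big)^{1/2}.
\]
Since $|v-v_*|\le\nu(v)+\nu(v_*)$, this and \eqref{sob} give \eqref{gam}. The same computation gives
\[
\|\pa\cL f-\cL\pa f\|_-\lesssim\sum_{\ba'\prec\ba}\|\partial^{\ba'}f\|_+ .
\]
For hard spheres one has the classical inequality $(\cL f,f)\ge c\|f^\perp\|_+^2$; see \cite{Guo02,Mouhot}. The Dirichlet form of $\cL$ increases with $b$, so the inequality also holds under \eqref{kernel}. This proves \eqref{coer}. If $f=f^\perp$, then $\cP\pa f=0$ when $\beta=0$. When $\beta\ne0$, integration by parts gives $\|\cP\pa f\|\lesssim\|\partial_x^\alpha\partial_z^\gamma f\|$, which is controlled by the sum in \eqref{coer}.

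The bounds \eqref{N1} follow from the Leibniz rule and \eqref{sob}, with an integration by parts in $v$ for the last one. In \eqref{N2}, the term $-E_f\cdot\nabla_v\pa g$ contributes zero. Every other term contains at most $r$ derivatives of $g$ and at most one factor $v$. Since $E_f$ has one more $x$-derivative than $f$, \eqref{sob} applies to each of them.
\end{proof}

Let $f=f^\perp$. Apply \eqref{coer} to $e^{-t\cL}f$ and sum over $|\ba|\le r$ with weights $\delta^{[\ba]}$, where $\delta$ is small. This gives
\begin{equation}\label{semi}
\sup_{t\ge0}e^{ct}\|e^{-t\cL}f\|_r^2+\int_0^\infty e^{ct}\|e^{-t\cL}f\|_{r,+}^2\dd t\lesssim\|f\|_r^2 .
\end{equation}
Consequently $\widehat A=\cL^{-1}A=\int_0^\infty e^{-t\cL}A\dd t$ and $\widehat B=\cL^{-1}B$ are bounded in $\|\cdot\|_{r,+}$ for every $r$. Since $\cL$ commutes with orthogonal transformations of $v$,
\begin{equation}\label{mukappa}
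\langle A_{ij},\widehat A_{kl}\rangle=\mu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\langle B_i,\widehat B_j\rangle=\tfrac52\kappa\delta_{ij},
\end{equation}
and the mixed products vanish. This defines $\mu(z)$ and $\kappa(z)$ in \eqref{nsfp}. Both belong to $W^{m,\infty}(\mathbb I_z)$. Both have positive lower bounds, because $\langle f,f\rangle^2\le\langle\cL f,f\rangle\langle\cL^{-1}f,f\rangle$ for $f=A_{12}$ and $f=B_1$.

\section{Main results}

\subsection{The limiting profiles}
Let $g_0$ satisfy $\cP_0g_0=0$. We associate three profiles with it.

\emph{The incompressible flow.} Let $\Pi$ be the $*$-orthogonal projection of fluid functions onto $\ker\cA$. It preserves $\mathbf Pu$ and $\frac32\theta-\rho$, where $\mathbf P$ is the Leray projection; see \eqref{Pi}. Let $U=(\rho,u,\theta)$ be the strong solution of \eqref{nsfp}, of class $C_tH^1\cap L^2_{t,\mathrm{loc}}H^2$, with $U(0)=\Pi\cP g_0$.

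\emph{The plasma waves.} For $k\in\mathbb Z^3\setminus\{0\}$ put
\begin{equation}\label{ek}
\omega_k=\sqrt{1+\tfrac53|k|^2},\qquad e_k=\frac{e^{\ii k\cdot x}}{\sqrt2}\Big(\frac{|k|}{\omega_k},\frac k{|k|},\frac{2|k|}{3\omega_k}\Big),\qquad d_k=\frac23\mu|k|^2+\frac{5\kappa|k|^4}{9\omega_k^2}.
\end{equation}
For $|k|=|l|\ne0$ put
\begin{equation}\label{H}
H_{kl}=\frac{k\cdot l}{|k|^2}\,k\cdot\hat u(k-l)+\frac1{2\omega_k}\Big[\Big(\frac{k\cdot l}{|k|^2}+\frac16\Big)\hat\rho(k-l)+\frac53(k\cdot l)\,\hat\theta(k-l)\Big].
\end{equation}
The amplitudes $a_k(t)$ are defined by
\begin{equation}\label{amp}
\dot a_k+d_ka_k+\ii\sum_{|l|=|k|}H_{kl}(t)a_l=0,\qquad a_k(0)=(g_0,e_k)_* .
\end{equation}
This is a finite linear system on each lattice sphere. The matrix $H$ is Hermitian, because $U$ is real and $\dv u=0$. Therefore, whatever the flow $U$,
\begin{equation}\label{shell}
\sum_{|l|=|k|}|a_l(t)|^2=e^{-2d_kt}\sum_{|l|=|k|}|a_l(0)|^2 .
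\end{equation}
Set
\[
W(t,\tau)=2\operatorname{Re}\sum_{k\ne0}a_k(t)e^{-\ii\omega_k\tau}e_k,\qquad W_\eps(t)=W(t,t/\eps).
\]

\emph{The initial layer.} Set $I_\eps(t)=e^{-t\cL/\eps^2}g_0^\perp$.

By Lemma \ref{lem:spec}, $U(0)+W_\eps(0)+I_\eps(0)=g_0$. The datum is \emph{well prepared} if $g_0=\Pi\cP g_0$, and in that case $W_\eps=I_\eps=0$.

\subsection{Main results in the deterministic case}

\begin{theorem}[Existence and convergence rate]\label{thm:main}
Assume \eqref{kernel} with $m=0$. Let $s\ge4$ be an integer, and let $g_0\in H^s(\T\times\R^3)$ satisfy $\cP_0g_0=0$. Let $0<T\le\infty$ be such that $U$ exists on $[0,T)$ and
\begin{equation}\label{K}
K:=\int_0^T\|U(t)\|_{H^2}^2\dd t<\infty .
\end{equation}
There are $\lambda,\eps_0,C>0$ with the following property. Suppose that $g_\eps(0)$ satisfies \eqref{norm} and that
\[
\eps+\eta_\eps\le\eps_0,\qquad\text{where }\eta_\eps=\|g_\eps(0)-g_0\|_{H^{s-2}_{x,v}} .
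\]
Then \eqref{eq} has a unique solution $g_\eps\in C([0,T);H^{s-2}_{x,v})$ with $\|g_\eps\|_{s-2,+}\in L^2(0,T)$, and
\begin{equation}\label{main}
\|g_\eps(t)-U(t)-W_\eps(t)-I_\eps(t)\|_{H^{s-2}_{x,v}}\le C(\eps+\eta_\eps)e^{-\lambda t}\qquad(0\le t<T).
\end{equation}
The exponent $\lambda$ depends only on $s,c_b,C_b$. The constants $\eps_0$ and $C$ depend in addition on upper bounds for $\|g_0\|_{H^s}$ and $K$, but not on $T$.
\end{theorem}

For every such $g_0$, the datum $g_\eps(0)=g_0-\frac\eps6\|E_{g_0}\|_{L^2}^2(|v|^2-3)\sM$ satisfies \eqref{norm} and has $\eta_\eps=O(\eps)$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, the following hold for $0<t<T$.
\begin{enumerate}
\item[(i)] For all data,
\[
e^{\lambda t}\|\Pi\cP g_\eps(t)-U(t)\|_{H^{s-2}_{x,v}}+\Big\|\int_0^t(g_\eps-U)\dd t'\Big\|_{H^{s-2}_{x,v}}\le C(\eps+\eta_\eps).
\]
\item[(ii)] If $g_0$ is well prepared, then $\|g_\eps(t)-U(t)\|_{H^{s-2}_{x,v}}\le C(\eps+\eta_\eps)e^{-\lambda t}$.
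\item[(iii)] If $\eta_\eps\to0$, then $\lim_{\eps\to0}\|g_\eps(t)-U(t)\|_*^2=2\sum_{k\ne0}e^{-2d_kt}|a_k(0)|^2$.
\end{enumerate}
\end{corollary}

\begin{theorem}[Optimality]\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, suppose that $\cP g_0\ne0$ and $\eta_\eps\to0$. Then for every $T'\in(0,T)$,
\[
\liminf_{\eps\to0}\ \eps^{-2}\int_0^{T'}\|g_\eps-U-W_\eps-I_\eps\|^2\dd t>0 .
\]
\end{theorem}

Condition \eqref{K} concerns only the incompressible part of the datum. The next statement says when it holds.

\begin{proposition}[Lifespan]\label{prop:life}
Condition \eqref{K} holds for every $T$ smaller than the lifespan of $U$, and it holds for $T=\infty$ if $U$ is global. In each of the following cases it holds with $K$ bounded in terms of $\|U(0)\|_{H^1}$, where $c>0$ depends only on $c_b,C_b$:
\begin{enumerate}
\item[(a)] $T\le c(1+\|U(0)\|_{H^1})^{-4}$;
\item[(b)] $T=\infty$ and $\|U(0)\|_{H^1}\le c$;
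\item[(c)] $T=\infty$ and $U(0)$ is independent of $x_3$.
\end{enumerate}
\end{proposition}

\begin{remark}
In cases (b) and (c) we obtain global solutions whose waves and kinetic part are three-dimensional and arbitrarily large. Small well-prepared data with $\eta_\eps=O(\eps)$, the setting of \eqref{JZrate}, fall under (b). For these data, when $g_0\neq0$, Corollary \ref{cor} and Theorem \ref{thm:sharp} show that the left side of \eqref{JZrate} is of order exactly $\eps^2$. The bound $O(\eps^2)$ for its first term persists for ill-prepared data. By Corollary \ref{cor}(iii), its second term does not tend to zero if some $a_k(0)\ne0$.
\end{remark}

\begin{remark}
The small-data existence theorem of \cite{JZ} covers all $\eps\in(0,1]$, whereas our threshold $\eps_0$ depends on the size of the datum. The sign of $f_\eps$ plays no role in our proofs. For ill-prepared data we use that the torus is cubic, through the fact that $|k|^2$ is an integer.
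\end{remark}

\subsection{Main result in the random case}
The profiles are now defined for each $z$.

\begin{theorem}[Sensitivity and convergence rate]\label{thm:ran}
Let $s\ge4$ and $0\le m\le s-2$ be integers, and assume \eqref{kernel}. Let $g_0\in X^s$ satisfy $\cP_0g_0=0$, and suppose that \eqref{K} holds with $T$ independent of $z$ and $\esssup_zK<\infty$. There are $\lambda,\eps_0,C>0$ with the following property. If $g_\eps(0)$ satisfies \eqref{norm} and $\eps+\eta_\eps\le\eps_0$, where $\eta_\eps=\|g_\eps(0)-g_0\|_{X^{s-2}}$, then \eqref{eq} has a unique solution on $[0,T)$, and
\begin{equation}\label{mainz}
\|g_\eps(t)\|_{X^{s-2}}\le Ce^{-\lambda t},\qquad\|(g_\eps-U-W_\eps-I_\eps)(t)\|_{X^{s-2}}\le C(\eps+\eta_\eps)e^{-\lambda t}.
\end{equation}
Here $\lambda$ depends only on $s,m,d,c_b,C_b$, while $\eps_0$ and $C$ depend in addition on upper bounds for $\|g_0\|_{X^s}$ and $\esssup_zK$. Parts \textup{(i)} and \textup{(ii)} of Corollary \ref{cor} hold in $X^{s-2}$.
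\end{theorem}

The class of solutions is specified at the start of Section \ref{sec:nonlin}. Since \eqref{mainz} is uniform in $z$, it can be integrated against any probability density on $\mathbb I_z$.

Theorem \ref{thm:main} is the case $m=0$ of Theorem \ref{thm:ran}, so we prove the latter. From now on
\[
N=s-2\ge\max\{2,m\}.
\]
We write $\|y\|_{L^p_\lambda}=\|e^{\lambda t}y\|_{L^p(0,T)}$. The number $\lambda>0$ is taken small compared with the constants $c$ in \eqref{semi}, \eqref{linest} and \eqref{par}, which do not depend on the data.

\section{Analysis of the linear equation}

Let $\Lambda$ be the Fourier multiplier with symbol $\langle k\rangle(1+\eps^2|k|^2)^{-1/2}$. For $\eps\le1$ this symbol lies between $1$ and $1/\eps$. Define the dissipation
\[
\fD(h)=|\Lambda\cP h|_N^2+\eps^{-2}\|h^\perp\|_{N,+}^2 .
\]
It gains one derivative of $\cP h$ at frequencies $|k|\le1/\eps$. Note that
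\begin{equation}\label{Dlow}
\|h\|_{N,+}^2\lesssim\fD(h),\qquad\|h\|_{N,+}^2\lesssim\|h\|_N^2+\eps^2\fD(h).
\end{equation}

\begin{lemma}\label{lem:lin}
There are $\eps_1,c,C>0$ and quadratic functionals $\fE=\fE_\eps$, with $\fE(h)\simeq\|h\|_N^2$ uniformly in $0<\eps\le\eps_1$, such that the following holds. Suppose that $\eps\|g\|_N\le1$ and
\begin{equation}\label{lin}
\partial_th+\tfrac1\eps\cT h+\tfrac1{\eps^2}\cL h=\cN(g,h^\perp)+S,\qquad\cP S=S'+S'',
\end{equation}
where $S'$ and $S''$ are fluid functions. Then
\begin{equation}\label{linest}
\ddt\fE(h)+c\fD(h)\le C\Big(|S'|_N\|h\|_N+|\Lambda^{-1}S''|_N^2+\eps^2\|S^\perp\|_{N,-}^2+|\cP_0h|_N^2\Big).
\end{equation}
\end{lemma}

Here it is understood that $\|h\|_N\in L^\infty_t$ and $\|h\|_{N,+},\|S\|_{N,-}\in L^2_t$, locally in time. Then each $\pa h$, $|\ba|\le N$, solves a transport equation with the Lipschitz field $(v/\eps,E_g)$ and a source that is square integrable in time for $\|\cdot\|_-$. Friedrichs' mollification lemma gives continuity in time in $L^2$ and justifies the energy identities below.

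\begin{proof}
Let
\[
\mathcal S=\sum_{|\gamma|\le m}\sum_k\langle k\rangle^{2(N-|\gamma|)}\|\partial_z^\gamma\cP\hat S(k)\|_{L^2_v}\|\partial_z^\gamma\hat h(k)\|_{L^2_v},\qquad\mathcal R=\mathcal S+\eps^2\|S^\perp\|_{N,-}^2+\eps\fD .
\]
Since $\Lambda\le1/\eps$, Cauchy-Schwarz gives
\begin{equation}\label{calS}
\mathcal S\lesssim|S'|_N\|h\|_N+|\Lambda^{-1}S''|_N\,\fD^{1/2}.
\end{equation}

\emph{Step 1: derivatives in $x$ and $z$.} Let $\beta=0$ and $|\ba|\le N$. Apply $\pa$ to \eqref{lin} and take the $*$-product with $\pa h$. The term with $\cT$ vanishes. Since $\cP\cN(g,h^\perp)=0$, \eqref{N2} bounds the contribution of $\cN$ by $C\|g\|_N\|h^\perp\|_{N,+}^2\le C\eps\fD$. By \eqref{coer} and Young's inequality,
\[
\ddt\|\pa h\|_*^2+\frac c{\eps^2}\|\pa h^\perp\|_+^2\le\frac C{\eps^2}\sum_{\ba'\prec\ba}\|\partial^{\ba'}h^\perp\|_+^2+C\mathcal R .
\]
Put $\fE_1=\sum_{\beta=0}\delta^{|\gamma|}\|\pa h\|_*^2$ and $\fD_1=\eps^{-2}\sum_{\beta=0}\|\pa h^\perp\|_+^2$, with sums over $|\ba|\le N$. For a small fixed $\delta$ we obtain
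\begin{equation}\label{step1}
\dot\fE_1+c\fD_1\le C\mathcal R .
\end{equation}

\emph{Step 2: the fluid part.} Write $\cP h=(\rho,u,\theta)$, $\cP S=(S_\rho,S_u,S_\theta)$, $\Sigma=\langle h^\perp,A\rangle$ and $q=\langle h^\perp,B\rangle$. Taking moments of \eqref{lin} gives
\begin{align*}
\eps\partial_t\rho+\dv u&=\eps S_\rho,\\
\eps\partial_tu+\nabla(\rho+\theta)-E_h+\dv\Sigma&=\eps S_u,\\
\eps\partial_t\theta+\tfrac23\dv(u+q)&=\eps S_\theta,\\
\eps\partial_t\Sigma+\nabla u+\nabla u^T-\tfrac23(\dv u)I&=-\langle v\cdot\nabla_xh^\perp,A\rangle+J_A,\\
\eps\partial_tq+\tfrac52\nabla\theta&=-\langle v\cdot\nabla_xh^\perp,B\rangle+J_B .
\end{align*}
Here $J=(J_A,J_B)$ consists of the moments of $-\eps^{-1}\cL h^\perp+\eps\cN(g,h^\perp)+\eps S^\perp$ against $A$ and $B$. No $v$-derivative of $h^\perp$ is needed to estimate the first of these three terms. So by Lemma \ref{lem:basic} and its proof, $|J|_N^2\lesssim\fD_1+\mathcal R$.

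For $k\ne0$ define
\[
\mathcal I_k=\eps\operatorname{Re}\Big[\hat\Sigma:\overline{\ii k\otimes\hat u}+\hat q\cdot\overline{\ii k\hat\theta}+\tfrac12\hat u\cdot\overline{\ii k\hat\rho}\Big].
\]
The terms of $\dot{\mathcal I}_k$ that involve only $(\hat\rho,\hat u,\hat\theta)$ add up to
\[
-|k|^2|\hat u|^2+\tfrac16|k\cdot\hat u|^2-\tfrac52|k|^2|\hat\theta|^2-\tfrac12(1+|k|^2)|\hat\rho|^2-\tfrac12|k|^2\operatorname{Re}\big(\hat\theta\,\overline{\hat\rho}\big)\le-\tfrac14|k|^2|(\hat\rho,\hat u,\hat\theta)|^2 .
\]
With norms in $L^2_v$, the other terms are bounded by a constant times
\[
|k|\|\cP\hat h\|\big(|k|\|\hat h^\perp\|+|\hat J|\big)+|k|^2\|\hat h^\perp\|^2+\eps|k|\|\cP\hat S\|\|\hat h\| .
\]
Hence
\[
\dot{\mathcal I}_k+c|k|^2\|\cP\hat h\|^2\le C\big(|k|^2\|\hat h^\perp\|^2+|\hat J|^2+\eps|k|\|\cP\hat S\|\|\hat h\|\big).
\]
The moment equations have coefficients independent of $z$, so the same inequality holds for $\partial_z^\gamma h$, with $\partial_z^\gamma J$ and $\partial_z^\gamma S$. Multiply it by $\langle k\rangle^{2(N-|\gamma|)}(1+\eps^2|k|^2)^{-1}$ and sum over $\gamma$ and $k\ne0$. We use
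\[
\frac{\eps|k|}{1+\eps^2|k|^2}\le1,\qquad\frac{|k|^2}{1+\eps^2|k|^2}\le\eps^{-2},
\]
and add the zero mode to both sides. This gives a functional $\mathcal I$ with $|\mathcal I|\lesssim\fE_1$ and
\begin{equation}\label{step2}
\dot{\mathcal I}+c|\Lambda\cP h|_N^2\le C\big(\fD_1+\mathcal R+|\cP_0h|_N^2\big).
\end{equation}

\emph{Step 3: derivatives in $v$.} The kinetic part solves
\[
\partial_th^\perp+\tfrac1\eps v\cdot\nabla_xh^\perp+\tfrac1{\eps^2}\cL h^\perp=\tfrac1\eps\big[\cP(v\cdot\nabla_xh^\perp)-(v\cdot\nabla_x\cP h)^\perp\big]+\cN(g,h^\perp)+S^\perp .
\]
Let $\beta\ne0$ and $|\ba|\le N$. The commutator of $\pa$ with $v\cdot\nabla_x$ consists of derivatives $\partial^{\ba'}$ with $|\ba'|=|\ba|$ and $[\ba']=[\ba]-1$. The derivative $\pa$ of the bracket has norm at most $C\|\nabla_x\partial_x^\alpha\partial_z^\gamma h\|$, and $|\alpha|+1+|\gamma|\le N$. So \eqref{coer}, \eqref{N2} and Young's inequality give
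\begin{equation}\label{step3}
\ddt\|\pa h^\perp\|^2+\frac c{\eps^2}\|\pa h^\perp\|_+^2\le\frac C{\eps^2}\sum_{|\ba'|\le N,\ [\ba']<[\ba]}\|\partial^{\ba'}h^\perp\|_+^2+C|\cP h|_N^2+C\mathcal R .
\end{equation}

Finally put
\[
\fE=\fE_1+\delta_1\mathcal I+\sum_{|\ba|\le N,\ \beta\ne0}\delta_2^{[\ba]}\|\pa h^\perp\|^2 .
\]
Choose first $\delta_1$ and then $\delta_2$ small. Then $\fE\simeq\|h\|_N^2$, and \eqref{step1}--\eqref{step3} give $\dot\fE+c\fD\le C(\mathcal R+|\cP_0h|_N^2)$. Now use \eqref{calS} and Young's inequality, and choose $\eps_1$ so small that $C\eps\fD$ is absorbed.
\end{proof}

\section{A priori estimates of the nonlinear system}\label{sec:nonlin}

By a solution on $[0,T)$ we mean a distributional solution $g$ of \eqref{eq} such that
\[
\esssup_z\Big(\sup_{t\le T'}\|g\|_N^2+\int_0^{T'}\|g\|_{N,+}^2\dd t\Big)<\infty\qquad\text{for all }T'<T .
\]
As noted after Lemma \ref{lem:lin}, such a solution is continuous in time for $\|\cdot\|_N$, for almost every $z$. The local theory is standard (compare \cite{Guo02,GJL}). We record it to show that only $\eps g$ has to be small.

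\begin{lemma}\label{lem:loc}
There are $\delta_0,t_0>0$ such that, if $0<\eps\le1$ and $\eps\|g(0)\|_{X^N}\le\delta_0$, then \eqref{eq} has a unique solution on $[0,\eps^2t_0]$.
\end{lemma}

\begin{proof}
For $f(t)=\eps g(\eps^2t)$ the equation is $\partial_tf+\eps\cT f+\cL f=\Gamma(f,f)+\eps\cN(f,f)$. Set $f^0=0$ and solve
\[
\partial_tf^{n+1}+\eps\cT f^{n+1}+\cL f^{n+1}-\eps\cN(f^n,f^{n+1})=\Gamma(f^n,f^n),\qquad f^{n+1}(0)=\eps g(0).
\]
These linear problems can be solved by adding a vanishing viscosity in $(x,v)$, which does not affect the following bounds. Let $Y_r(f)^2=\sup_{t\le t_0}\|f\|_r^2+\int_0^{t_0}\|f\|_{r,+}^2\dd t$. Summing the energy identities with weights $\delta^{[\ba]}$ and using Lemma \ref{lem:basic}, we get
\[
Y_N(f^{n+1})^2\le C\delta_0^2+C\big(t_0+Y_N(f^n)\big)Y_N(f^{n+1})^2+CY_N(f^n)^4 .
\]
For small $t_0$ and $\delta_0$, induction gives $Y_N(f^n)\le C'\delta_0$. The proof of Lemma \ref{lem:basic} also gives
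\[
\|\Gamma(w,f)\|_-+\|\cN(w,f)\|_-\lesssim\|w\|\|f\|_{2,+}+\|w\|_+\|f\|_2 .
\]
Hence $Y_0(f^{n+1}-f^n)\le C\delta_0Y_0(f^n-f^{n-1})$. So the sequence converges, uniformly in $z$, to a solution, and the bound on $Y_N$ passes to the limit by weak compactness. The same difference estimate and continuity in time give uniqueness.
\end{proof}

For a function $g_a$, define its residual by
\begin{equation}\label{res}
R=\partial_tg_a+\tfrac1\eps\cT g_a+\tfrac1{\eps^2}\cL g_a-\tfrac1\eps\Gamma(g_a,g_a)-\cN(g_a,g_a).
\end{equation}
The next lemma is a stability estimate around a large approximate solution. The kinetic part of the residual only has to be bounded.

\begin{lemma}\label{lem:stab}
Let $K_1\ge1$. Suppose that $g_a$ is continuous in time for $\|\cdot\|_N$, that $\|R\|_{N,-}\in L^2_{t,\mathrm{loc}}$, and that $\cP R=R'+R''$ with
\begin{gather}
\big\|\,\|g_a\|_N\big\|_{L^\infty_\lambda}+\big\|\,\|g_a\|_{N+1,+}\big\|_{L^2_\lambda}\le K_1,\label{hyp1}\\
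\big\|\,|R'|_N\big\|_{L^1_\lambda}+\big\|\,|\Lambda^{-1}R''|_N+\eps\|R^\perp\|_{N,-}+|\cP_0g_a|_N\big\|_{L^2_\lambda}\le K_1\eps.\label{hyp2}
\end{gather}
There are $\delta_*,C_*>0$, depending on $K_1$ but not on $T$ or $\eps$, with the following property. If $g(0)$ satisfies \eqref{norm} and $\eta:=\eps+\|g(0)-g_a(0)\|_{X^N}\le\delta_*$, then the solution $g$ of \eqref{eq} exists and is unique on $[0,T)$, and $h=g-g_a$ satisfies
\begin{equation}\label{stab}
\sup_{t<T}e^{2\lambda t}\|h\|_N^2+\int_0^Te^{2\lambda t}\fD(h)\dd t\le C_*\eta^2 .
\end{equation}
\end{lemma}

\begin{proof}
The difference $h$ solves \eqref{lin} with
\[
S=\tfrac1\eps\Gamma(2g_a+h,h)+\cN(g,\cP h)+\cN(h,g_a)-R .
\]
Take $S'=-R'$ and $S''=\cP\cN(g,\cP h)+\cP\cN(h,g_a)-R''$. Fix $z$, and consider an interval $[0,T']$ on which the solution exists and $\|h\|_N\le\delta$, where $\delta\le1$ is chosen below. There $\eps\|g\|_N\le\eps(K_1+1)\le1$, if $\delta_*$ is small. By \eqref{gam} and \eqref{N1},
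\begin{align*}
|\Lambda^{-1}S''|_N^2+\eps^2\|S^\perp\|_{N,-}^2\lesssim{}&\|g_a\|_{N+1,+}^2\|h\|_N^2+\big(\|g_a\|_N^2+\|h\|_N^2\big)\|h\|_{N,+}^2\\
&+|\Lambda^{-1}R''|_N^2+\eps^2\|R^\perp\|_{N,-}^2 .
\end{align*}
By \eqref{Dlow}, the second term on the right is at most
\[
C\|g_a\|_N^2\|h\|_N^2+C(K_1^2\eps^2+\delta^2)\fD .
\]
Thus the large factor $K_1^2$ multiplies the dissipation only together with $\eps^2$. The mean is controlled by the conservation laws \eqref{norm}:
\[
|\cP_0h|_N^2\lesssim\eps^2\|g\|_N^4+|\cP_0g_a|_N^2\lesssim\eps^2K_1^2\|g_a\|_N^2+\delta^2\fD+|\cP_0g_a|_N^2 .
\]
Fix $\delta$ small, and then take $\delta_*$ so small that $K_1\eps\le\delta$ and $\eps\le\eps_1$. Lemma \ref{lem:lin} gives
\[
\dot\fE+\tfrac c2\fD\le C\|g_a\|_{N+1,+}^2\fE+C|R'|_N\fE^{1/2}+y^2,\qquad\|y\|_{L^2_\lambda}\le C(K_1)\eps .
\]
For $\lambda$ small, $2\lambda\fE\le\frac c4\fD$. Multiply by $\exp\big(2\lambda t-C\int_0^t\|g_a\|_{N+1,+}^2\big)$ and integrate. If $Y^2$ denotes the left side of \eqref{stab} on $[0,T']$, we find $Y^2\le C(K_1)(\eta^2+\eps Y)$. Hence $Y^2\le C_*\eta^2$.

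Take $C_*\delta_*^2\le\delta^2/4$. By continuity in time, \eqref{stab} then holds for almost every $z$ on any interval of existence. On such an interval $\eps\|g\|_{X^N}\le\eps(K_1+1)\le\delta_0$, after decreasing $\delta_*$ again. Lemma \ref{lem:loc} therefore extends the solution uniquely, in steps of the fixed length $\eps^2t_0$, to all of $[0,T)$.
\end{proof}

\section{Construction of approximate solutions}

In this section and the next, $C$ may depend on $\|g_0\|_{X^s}$ and $\esssup_zK$, but not on $T$. Put
\[
G(t,\tau)=U(t)+W(t,\tau).
\]
By Lemma \ref{lem:spec}, $\partial_\tau G+\cA G=0$. For functions of $(t,\tau)$, the symbol $\partial_t$ denotes the derivative at fixed $\tau$.

\subsection{Estimates of the profiles}

\begin{lemma}\label{lem:prof}
We have $\cP_0G=0$ and
\[
\big\|\sup_\tau|G|_s\big\|_{L^\infty_\lambda}+\big\|\sup_\tau\big(|G|_{s+1}+|\partial_tG|_{s-1}\big)\big\|_{L^2_\lambda}\le C .
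\]
\end{lemma}

\begin{proof}
Let $U=(\rho,u,\theta)$ and $\sigma=\frac32\theta-\rho$. By \eqref{Pi}, the Sobolev norms of $U$ and $(u,\sigma)$ are equivalent. Since $\nabla\theta=E_U-\nabla\rho$, system \eqref{nsfp} can be written as
\begin{equation}\label{nsfp2}
\partial_tu-\mu\Delta u=\mathbf P\big(\rho E_U-\dv(u\otimes u)\big),\qquad\partial_t\sigma-\kappa\frac{5-5\Delta}{3-5\Delta}\Delta\sigma=-\dv(u\sigma).
\end{equation}
The means of $u$ and $\sigma$ remain zero, because $\int\rho E_U\dd x=0$. Let $Z=\sum_ka_ke^{\ii k\cdot x}$. Each of $Y=(u,\sigma)$ and $Y=Z$ solves an equation
\[
\partial_tY+\mathsf dY=\mathcal B(U,Y).
\]
Here $\mathsf d$ is a diagonal multiplier with $\mathsf d(k)\ge c|k|^2$ and $|\partial_z^\gamma\mathsf d(k)|\lesssim|k|^2$. The bilinear multiplier $\mathcal B$ is independent of $z$, and its symbol is $O(\langle k\rangle)$, where $k$ is the output frequency. By \eqref{alg}, Picard iteration solves these equations, with their $z$-derivatives, for a time that depends only on $\esssup_z|(U,Z)(0)|_s$. It is therefore enough to prove a priori bounds.

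For $|\gamma|=j$, let $S_\gamma=(\partial_t+\mathsf d)\partial_z^\gamma Y$. Then
\begin{equation}\label{par}
\ddt\|\partial_z^\gamma Y\|_{H^{s-j}}^2+c\|\partial_z^\gamma Y\|_{H^{s-j+1}}^2\le C\|S_\gamma\|_{H^{s-j-1}}^2 .
\end{equation}
For $Y=(u,\sigma)$ and $\gamma=0$, the tame product estimate gives $\|S_0\|_{H^{s-1}}\lesssim\|U\|_{H^2}\|Y\|_{H^s}$. By Gr\"onwall's inequality and \eqref{K}, $\|U\|_{H^s}$ is bounded in $L^\infty_\lambda$ and $\|U\|_{H^{s+1}}$ is bounded in $L^2_\lambda$.

We treat the remaining cases by induction on $j$, first for $Y=(u,\sigma)$ and then for $Y=Z$. The Leibniz rule and \eqref{sob} give
\[
\|S_\gamma\|_{H^{s-j-1}}\lesssim\|U\|_{H^s}\|\partial_z^\gamma Y\|_{H^{s-j}}+y_\gamma .
\]
Here $y_\gamma$ is a sum of norms $\|\partial_z^{\gamma'}Y\|_{H^{s-|\gamma'|}}$ with $|\gamma'|<j$, possibly multiplied by norms $\|\partial_z^{\gamma''}U\|_{H^{s-|\gamma''|}}$ that have already been estimated. So $\|y_\gamma\|_{L^2_\lambda}\le C$, and \eqref{par} closes by Gr\"onwall's inequality. The bound on $\partial_tY$ follows from the equation. Finally, $|W|_r\lesssim|Z|_r$ and $|\partial_tW|_r\lesssim|\partial_tZ|_r$ uniformly in $\tau$.
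\end{proof}

\subsection{The kinetic corrector}
Write $G=(\tilde\rho,\tilde u,\tilde\theta)$ and define
\begin{equation}\label{defK}
\cK=\tfrac12\big(G^2/\sM\big)^\perp-\widehat A:\nabla\tilde u-\widehat B\cdot\nabla\tilde\theta .
\end{equation}
By \eqref{id1} and \eqref{id2},
\begin{equation}\label{LK}
\cL\cK=\Gamma(G,G)-(\cT G)^\perp .
\end{equation}
Gaussian integration and \eqref{mukappa} give
\begin{equation}\label{flux}
\begin{aligned}
\langle\cK,A\rangle&=\tilde u\otimes\tilde u-\tfrac13|\tilde u|^2I-\mu\big(\nabla\tilde u+\nabla\tilde u^T-\tfrac23(\dv\tilde u)I\big),\\
\langle\cK,B\rangle&=\tfrac52\big(\tilde\theta\tilde u-\kappa\nabla\tilde\theta\big).
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{DQ}
\cP\cT\cK-\cP\cN(G,G)=\cD G+\cQ(G,G),
\end{equation}
where the linear operator $\cD$ and the symmetric bilinear operator $\cQ$ are defined by
\begin{align*}
\cD G&=\big(0,\ -\mu\Delta\tilde u-\tfrac\mu3\nabla\dv\tilde u,\ -\tfrac53\kappa\Delta\tilde\theta\big),\\
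\cQ(G,G)&=\big(0,\ \dv(\tilde u\otimes\tilde u)-\tfrac13\nabla|\tilde u|^2-\tilde\rho E_G,\ \tfrac53\dv(\tilde\theta\tilde u)-\tfrac23\tilde u\cdot E_G\big).
\end{align*}
The symbol of $\cQ$ is independent of $z$ and is $O(\langle k\rangle)$ at output frequency $k$.

\subsection{The fluid corrector}
Let $F=\partial_tG+\cD G+\cQ(G,G)$.

\begin{lemma}\label{lem:V}
There is a real fluid function $V(t,\tau)$ such that $\partial_\tau V+\cA V=-F$ and
\begin{equation}\label{Vest}
\big\|\sup_\tau|V|_N\big\|_{L^\infty_\lambda}+\big\|\sup_\tau\big(|V|_{N+1}+|\partial_tV|_{N-1}+|F|_{N+1}\big)\big\|_{L^2_\lambda}\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $j\in\{0,\pm1\}$, let $\Pi_{j,k}$ be the $*$-orthogonal projection onto the fluid functions of frequency $k$ on which $\cA=\ii j\omega_k$. At $k=0$ only $j=0$ occurs. The component $G_{j,k}=\Pi_{j,k}G$ depends on $\tau$ through the factor $e^{-\ii j\omega_k\tau}$. Thus $F$ is the sum of the terms
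\[
\partial_tG_{j_0,k},\qquad\Pi_{j_0,k}\cD G_{j_1,k},\qquad\Pi_{j_0,k}\cQ(G_{j_1,p},G_{j_2,q})\quad(p+q=k),
\]
and for each $k$ the sum converges absolutely. Each term $X$ satisfies $(\partial_\tau+\cA)X=\ii\Omega X$, where, respectively,
\[
\Omega=0,\qquad\Omega=(j_0-j_1)\omega_k,\qquad\Omega=j_0\omega_k-j_1\omega_p-j_2\omega_q .
\]
We first show that the terms with $\Omega=0$ add up to zero.

\emph{Step 1: $j_0=0$.} The resonant terms add up to the mean of $\Pi F$ with respect to $\tau$. By Lemma \ref{lem:spec}, it is enough to show that $\mathbf PF_u$ and $\frac32F_\theta-F_\rho$ have mean zero in $\tau$. Let $U=(\rho,u,\theta)$ and $\sigma=\frac32\theta-\rho$. We have
\[
\partial_\tau\tilde\rho=-\dv\tilde u,\qquad\partial_\tau\tilde u=E_G-\nabla(\tilde\rho+\tilde\theta),\qquad\curl\tilde u=\curl u,\qquad\tfrac32\tilde\theta-\tilde\rho=\sigma .
\]
In particular $\tilde\rho+\tilde\theta=\frac53\tilde\rho+\frac23\sigma$ and $\frac52\tilde\theta=\sigma+\tilde\rho+\tilde\theta$. It follows that
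\[
\dv(\tilde u\otimes\tilde u)-\tilde\rho E_G=\tilde u\cdot\nabla\tilde u-\tilde\rho\nabla(\tilde\rho+\tilde\theta)-\partial_\tau(\tilde\rho\tilde u),
\]
and so the components of $\cQ(G,G)$ satisfy
\begin{align*}
\mathbf P\cQ_u&=\mathbf P\big[(\curl u)\times\tilde u-\tfrac23\tilde\rho\nabla\sigma\big]-\partial_\tau\mathbf P(\tilde\rho\tilde u),\\
\tfrac32\cQ_\theta-\cQ_\rho&=\dv(\sigma\tilde u)-\partial_\tau\big(\tfrac12|\tilde u|^2+\tfrac56\tilde\rho^2+\tfrac23\sigma\tilde\rho\big).
\end{align*}
The $\tau$-derivatives have mean zero. The other terms are linear in $(\tilde\rho,\tilde u)$, whose mean is $(\rho,u)$. Since $\frac23\rho\nabla\sigma-\rho\nabla\theta$ is a gradient, the two means in question are
\[
\partial_tu-\mu\Delta u+\mathbf P(u\cdot\nabla u-\rho\nabla\theta)\qquad\text{and}\qquad\partial_t\sigma-\tfrac52\kappa\Delta\theta+u\cdot\nabla\sigma .
\]
Both vanish by \eqref{nsfp}.

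\emph{Step 2: $j_0=\pm1$.} By Lemma \ref{lem:div}, the only resonant quadratic terms with $j_0=1$ pair $U$ with a wave $e_l$ such that $|l|=|k|$. So the resonant terms with $j_0=1$ at frequency $k$ add up to
\[
\Big[\dot a_k+(\cD e_k,e_k)_*\,a_k+\sum_{|l|=|k|}(2\cQ(U,e_l),e_k)_*\,a_l\Big]e^{-\ii\omega_k\tau}e_k .
\]
This vanishes by Lemma \ref{lem:coef} and \eqref{amp}. The case $j_0=-1$ follows by complex conjugation.

\emph{Step 3: the nonresonant terms.} Define $V=-\sum_{\Omega\ne0}X/(\ii\Omega)$. It is real and solves the required equation. Its linear part is a multiplier of order one applied to $G$, with coefficients in $W^{m,\infty}_z$. By Lemma \ref{lem:div}, its quadratic part is a bilinear multiplier, independent of $z$, with symbol $O(\langle k\rangle(\langle p\rangle+\langle q\rangle))$. By \eqref{alg},
\[
|V|_{r-1}\lesssim(1+|G|_r)|G|_{r+1}\quad(r\ge N),\qquad|\partial_tV|_{N-1}\lesssim(1+|G|_{N+1})|\partial_tG|_{N+1}.
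\]
Also $|F|_{s-1}\lesssim|\partial_tG|_{s-1}+|G|_{s+1}+|G|_s^2$. Take $r=s-1$ and $r=s$, recall that $N=s-2$, and apply Lemma \ref{lem:prof}.
\end{proof}

\subsection{The residual}
Let $\chi$ be the projection onto the frequencies $|k|\le1/\eps$. Then
\begin{equation}\label{cut}
|(1-\chi)f|_N\le\eps|f|_{N+1},\qquad|\Lambda^{-1}\chi f|_N\le\sqrt2\,|f|_{N-1}.
\end{equation}
From now on $G$, $\cK$, $F$ and $V$ are evaluated at $\tau=t/\eps$. Define
\begin{equation}\label{ga}
g_a=G+I_\eps+\eps(\cK+\chi V)=G+\eps Y,\qquad Y=\cK+\chi V+\eps^{-1}I_\eps .
\end{equation}

\begin{lemma}\label{lem:res}
For $0<\eps\le1$, the function $g_a$ satisfies the hypotheses of Lemma \ref{lem:stab} with $K_1\le C$. Moreover,
\begin{equation}\label{corr}
\|\cK+\chi V\|_N\le Ce^{-\lambda t}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{defK} and \eqref{alg}, $\|\cK\|_{N+1,+}\lesssim|G|_s+|G|_s^2$. With Lemma \ref{lem:prof} and \eqref{Vest}, this gives \eqref{corr}. By \eqref{semi},
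\begin{equation}\label{layer}
\|I_\eps\|_s\le Ce^{-ct/\eps^2},\qquad\big\|\,\|I_\eps\|_{s,+}\big\|_{L^2_\lambda}\le C\eps .
\end{equation}
Hence
\begin{equation}\label{Y}
\big\|\,\|\eps Y\|_N\big\|_{L^\infty_\lambda}+\big\|\,\|Y\|_{N+1,+}\big\|_{L^2_\lambda}\le C,
\end{equation}
and \eqref{hyp1} follows. Continuity in time follows from that of $U$, $Z$ and $I_\eps$. The mean $\cP_0g_a=\eps\cP_0V$ is $O(\eps)$ in $L^2_\lambda$.

Insert \eqref{ga} into \eqref{res}. By $\partial_\tau G+\cA G=0$, \eqref{LK} and $\partial_tI_\eps+\eps^{-2}\cL I_\eps=0$, we find
\[
R=\partial_tG+\chi\partial_\tau V+\eps\chi\partial_tV+(\partial_\tau+\eps\partial_t)\cK+\cT Y-\Gamma(2G+\eps Y,Y)-\cN(g_a,g_a).
\]

\emph{The kinetic part.} We have
\[
R^\perp=(\partial_\tau+\eps\partial_t)\cK+(v\cdot\nabla_xY)^\perp-\Gamma(2G+\eps Y,Y)-\cN(g_a,g_a)^\perp .
\]
Since $|\partial_\tau G|_{s-1}\lesssim|G|_s$, Lemma \ref{lem:basic} gives
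\begin{align*}
\|R^\perp\|_{N,-}\lesssim{}&(1+|G|_s)\big(|G|_s+|\partial_tG|_{s-1}\big)+\big(1+|G|_N+\|\eps Y\|_N\big)\|Y\|_{N+1,+}\\
&+\|g_a\|_N\|g_a\|_{N+1,+}.
\end{align*}
This is bounded in $L^2_\lambda$ by Lemma \ref{lem:prof} and \eqref{Y}.

\emph{The fluid part.} By \eqref{DQ} and Lemma \ref{lem:V}, $\cP R=R'+R''$ with
\[
R'=\eps^{-1}\cP(v\cdot\nabla_xI_\eps),\qquad R''=(1-\chi)F+\eps\chi\partial_tV-\cP\big[\cN(g_a,g_a)-\cN(G,G)\big].
\]
By \eqref{layer}, $|R'|_N\le C\eps^{-1}e^{-ct/\eps^2}$, which is $O(\eps)$ in $L^1_\lambda$. By \eqref{id1}, $\cP\cN(g_a,g_a)$ depends only on $\cP g_a=G+\eps\chi V$. So \eqref{cut} and \eqref{alg} give
\[
|\Lambda^{-1}R''|_N\lesssim\eps\Big(|F|_{N+1}+|\partial_tV|_{N-1}+\big(|G|_N+|V|_N\big)|V|_N\Big).
\]
This is $O(\eps)$ in $L^2_\lambda$ by \eqref{Vest}. We have proved \eqref{hyp2}.
\end{proof}

\section{The convergence rate of \texorpdfstring{$g_\eps$}{the fluctuation}}

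\subsection{The upper bound}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ran}]
By \eqref{corr}, $\|g_a(0)-g_0\|_{X^N}\le C\eps$. Hence $\|g_\eps(0)-g_a(0)\|_{X^N}\le\eta_\eps+C\eps$. If $\eps_0$ is small, Lemmas \ref{lem:stab} and \ref{lem:res} give a unique solution on $[0,T)$, and $h=g_\eps-g_a$ satisfies
\begin{equation}\label{hfinal}
\|h(t)\|_N\le C(\eps+\eta_\eps)e^{-\lambda t},\qquad\big\|\,\|h^\perp\|_{N,+}\big\|_{L^2_\lambda}\le C\eps(\eps+\eta_\eps).
\end{equation}
Since
\begin{equation}\label{diff}
g_\eps-U-W_\eps-I_\eps=h+\eps(\cK+\chi V),
\end{equation}
the estimates \eqref{main} and \eqref{mainz} follow from \eqref{hfinal}, \eqref{corr} and \eqref{hyp1}. The last assertion of Theorem \ref{thm:ran} is contained in the next proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We prove (i) and (ii) in $X^N$. Part (ii) is \eqref{mainz} with $W_\eps=I_\eps=0$. The first bound in (i) follows by applying $\Pi\cP$, which annihilates $W_\eps$ and $I_\eps$. For the second bound, the time integral of $I_\eps$ is $O(\eps^2)$ by \eqref{layer}. Since $\omega_k\ge1$, the operator $\cA$ has a bounded inverse on $(\ker\cA)^\perp$, and
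\[
W_\eps=-\eps\ddt\cA^{-1}W_\eps+\eps\cA^{-1}(\partial_tW)(t,t/\eps).
\]
So the time integral of $W_\eps$ is $O(\eps)$ by Lemma \ref{lem:prof}. For (iii), note that $I_\eps(t)\to0$ for $t>0$ and that $\|W_\eps(t)\|_*^2=2\sum_k|a_k(t)|^2$. Now use \eqref{main} and \eqref{shell}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The kinetic part of \eqref{diff} is $h^\perp+\eps\cK$. By \eqref{hfinal}, $h^\perp=o(\eps)$ in $L^2(0,T';L^2)$. So it suffices to show that $\liminf_{\eps\to0}\int_0^{T'}\|\cK\|^2\dd t>0$.

Let $\psi=(|v|^4-10|v|^2+15)\sM$. It is orthogonal to $\sM$ times any polynomial of degree at most three, and $\langle\psi,\psi\rangle=120$. The last two terms of \eqref{defK} have zero mean in $x$. Therefore
\[
(\cK,\psi)=15\|\tilde\theta\|_{L^2}^2 .
\]
By \eqref{ek} and the Riemann-Lebesgue lemma,
\[
\lim_{\eps\to0}\int_0^{T'}\|\tilde\theta(t,t/\eps)\|_{L^2}^2\dd t=\int_0^{T'}\Big(\|\theta\|_{L^2}^2+\frac49\sum_{k\ne0}\frac{|k|^2}{\omega_k^2}|a_k|^2\Big)\dd t .
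\]
If this limit is positive, we are done. Otherwise $\theta$ and all the $a_k$ vanish on $[0,T']$, and then $\rho=0$ by \eqref{Pi}. In this case $G=(0,u,0)$ and $\cK$ do not depend on $\eps$, and $u(0)\ne0$ because $\cP g_0\ne0$. By \eqref{flux} and $\dv u=0$,
\[
(\cK,A:\nabla u)=-\mu\|\nabla u\|_{L^2}^2 .
\]
Since $u$ has zero mean, this is nonzero for small $t$. So $\int_0^{T'}\|\cK\|^2\dd t$ is a positive number independent of $\eps$.
\end{proof}

\section{Remarks on the fluid limit}

It remains to discuss the lifespan of \eqref{nsfp}. The arguments are the classical ones for the Navier-Stokes equations.

\begin{proof}[Proof of Proposition \ref{prop:life}]
Test the first equation of \eqref{nsfp} with $u$ and the second with $\theta$. The nonlinear terms cancel, because
\[
\int\theta\,u\cdot\nabla\sigma\dd x=\int\rho\,u\cdot\nabla\theta\dd x .
\]
Since $\|U\|_*^2=\int(|u|^2+\sigma\theta)\dd x$, we obtain
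\begin{equation}\label{en}
\tfrac12\ddt\|U\|_*^2+\mu\|\nabla u\|_{L^2}^2+\tfrac52\kappa\|\nabla\theta\|_{L^2}^2=0 .
\end{equation}
Let $y=\|(u,\sigma)\|_{H^1}^2$. By \eqref{en} and \eqref{Pi}, $\int y\dd t\lesssim\|U(0)\|^2$. The $H^1$ estimate for \eqref{nsfp} is
\[
\dot y+c\|U\|_{H^2}^2\le C\big\||U||\nabla U|\big\|_{L^2}^2 .
\]
The right side is at most $C\|U\|_{L^6}^2\|\nabla U\|_{L^3}^2\le Cy^{3/2}\|U\|_{H^2}$. Hence
\[
\dot y+\tfrac c2\|U\|_{H^2}^2\le Cy^3,
\]
which gives (a) and (b). If $U(0)$ is independent of $x_3$, then so is $U(t)$, by uniqueness. Ladyzhenskaya's inequality then replaces $Cy^3$ by $C\|U\|^2y^2$, and (c) follows from \eqref{en} and Gr\"onwall's inequality.

For $T$ smaller than the lifespan, \eqref{K} is part of the definition of a strong solution. If $U$ is global, then $y$ is integrable on $(0,\infty)$. So $y$ is small at some time, and (b) applies from that time on.
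\end{proof}

\appendix
\section{Analysis of the spectrum and of the resonances}

The eigenvalues in the next lemma, and the damping rates $d_k$, also appear in the spectral analysis of \cite{LYZ}.

\begin{lemma}\label{lem:spec}
The kernel of $\cA$ consists of the fluid functions with $\dv u=0$ and $\Delta(\rho+\theta)=\rho$. If $\sigma=\frac32\theta-\rho$, then
\begin{equation}\label{Pi}
\Pi(\rho,u,\theta)=\Big(\frac{2\Delta}{3-5\Delta}\sigma,\ \mathbf Pu,\ \frac{2-2\Delta}{3-5\Delta}\sigma\Big).
\end{equation}
Moreover $\cA e_k=\ii\omega_ke_k$, and $\{e_k,\overline{e_k}:k\ne0\}$ is a $*$-orthonormal basis of $(\ker\cA)^\perp$.
\end{lemma}

\begin{proof}
On constants $\cA=0$. At frequency $k\ne0$,
\[
\cA(\rho,u,\theta)=\big(\ii k\cdot u,\ \ii k[(1+|k|^{-2})\rho+\theta],\ \tfrac23\ii k\cdot u\big),
\]
and the squared $*$-norm is $(1+|k|^{-2})|\rho|^2+|u|^2+\frac32|\theta|^2$. The kernel at this frequency has dimension three and is as stated. Substitution shows that $e_k$ and $\overline{e_{-k}}$ are unit eigenvectors with eigenvalues $\ii\omega_k$ and $-\ii\omega_k$. Orthogonality follows from skew-symmetry. The quantities $\mathbf Pu$ and $\sigma$ vanish on these two eigenvectors, so $\Pi$ preserves them. Solving $\frac32\theta-\rho=\sigma$ and $\Delta(\rho+\theta)=\rho$ gives \eqref{Pi}.
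\end{proof}

\begin{lemma}\label{lem:div}
Put $\omega_0=1$. Let $k=p+q$ in $\mathbb Z^3$, let $j_0,j_1,j_2\in\{0,\pm1\}$, and let $\Omega=j_0\omega_k-j_1\omega_p-j_2\omega_q$. If $\Omega\ne0$, then
\[
|\Omega|\ge\frac c{\langle p\rangle+\langle q\rangle}.
\]
If $j_0=1$, then $\Omega=0$ exactly when $(j_1,j_2)=(0,1)$ and $|q|=|k|$, or $(j_1,j_2)=(1,0)$ and $|p|=|k|$.
\end{lemma}

\begin{proof}
Assume that some $j_i$ is nonzero. If all the nonzero terms of $\Omega$ have the same sign, then $|\Omega|\ge1$. If there are exactly two nonzero terms and their signs are opposite, then for two of the vectors, say $a$ and $a'$,
\[
|\Omega|=|\omega_a-\omega_{a'}|=\frac53\,\frac{\big||a|^2-|a'|^2\big|}{\omega_a+\omega_{a'}} .
\]
The numerator is an integer, and it vanishes exactly when $|a|=|a'|$.

In the remaining case, $|\Omega|=|\omega_a+\omega_{a'}-\omega_{a\pm a'}|$ for two of the vectors. By Cauchy-Schwarz, $\omega_a\omega_{a'}\ge1+\frac53|a||a'|$. Therefore
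\[
(\omega_a+\omega_{a'})^2-\omega_{a\pm a'}^2=1+2\big(\omega_a\omega_{a'}\mp\tfrac53a\cdot a'\big)\ge3,
\]
and $|\Omega|\ge3/(\omega_k+\omega_p+\omega_q)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:coef}
Let $U=(\rho,u,\theta)\in\ker\cA$ have zero mean, and let $|k|=|l|\ne0$. Then
\[
(\cD e_k,e_k)_*=d_k,\qquad(2\cQ(U,e_l),e_k)_*=\ii H_{kl}.
\]
\end{lemma}

\begin{proof}
Put $r=|k|$ and $\omega=\omega_k$. If the $k$-th Fourier coefficient of $X$ is $2^{-1/2}(0,X_u,X_\theta)$, then
\begin{equation}\label{pair}
(X,e_k)_*=\frac12\Big(\frac kr\cdot X_u+\frac r\omega X_\theta\Big).
\end{equation}
For $X=\cD e_k$ we have $X_u=\frac43\mu rk$ and $X_\theta=\frac{10}9\kappa r^3/\omega$. This gives $d_k$.

Now let $X=2\cQ(U,e_l)$. If $k=l$, both sides of the second identity vanish. Otherwise put $p=k-l$, and evaluate $\hat\rho,\hat u,\hat\theta$ at $p$. Let
\[
\xi=\frac{k\cdot l}{r^2},\qquad\zeta=k\cdot\hat u=l\cdot\hat u .
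\]
The electric field of $U$ has coefficient $-\ii p\hat\rho/|p|^2$, and that of $\sqrt2e_l$ has coefficient $-\ii l/(r\omega)$. Polarizing $\cQ$, we obtain
\begin{align*}
X_u&=\ii\zeta\frac lr+\ii r\xi\hat u-\frac{2\ii\zeta}{3r}k+\frac{\ii\hat\rho}{r\omega}l+\frac{\ii r\hat\rho}{\omega|p|^2}p,\\
X_\theta&=\frac{10\ii r\zeta}{9\omega}+\frac53\ii r\xi\hat\theta+\frac{2\ii\zeta}{3r\omega}+\frac{2\ii\,(l\cdot p)\,\hat\rho}{3r|p|^2}.
\end{align*}
Since $|k|=|l|$, we have $k\cdot p=-l\cdot p=|p|^2/2$. Also $\frac{10}9r^2+\frac23=\frac23\omega^2$. Hence
\[
\frac kr\cdot X_u=\ii\Big(2\xi-\frac23\Big)\zeta+\frac\ii\omega\Big(\xi+\frac12\Big)\hat\rho,\qquad\frac r\omega X_\theta=\frac{2\ii}3\zeta+\frac\ii\omega\Big(\frac53r^2\xi\hat\theta-\frac13\hat\rho\Big).
\]
Inserting these into \eqref{pair} gives $\ii H_{kl}$.
\end{proof}

\end{document}
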